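# A short proof of ergodicity for the subcritical stochastic quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Zhu and Zhu proved that the 2D quasi-geostrophic equation on $\mathbb T^2$, with subcritical dissipation and possibly degenerate additive noise, has a unique invariant measure, and that this measure attracts the law of the solution at a polynomial rate. We give a short, self-contained proof of their theorem. One application of Girsanov's theorem yields a recursive inequality for the distance between two laws, which replaces the maximal couplings and the renewal argument. The proof gives every polynomial rate, under weaker assumptions on the noise and on the initial law. The law of large numbers follows.

## 1. Introduction

We are concerned with the stochastic quasi-geostrophic equation on $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$,

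$$
d\theta+\big(\kappa(-\Delta)^\alpha\theta+u\cdot\nabla\theta\big)dt=G\,dW,\qquad u=R^\perp\theta=(-R_2\theta,R_1\theta).\tag{1.1}
$$

The unknown $\theta$ is real-valued with zero mean, $\kappa>0$, the $R_j$ are the periodic Riesz transforms, and $W$ is a cylindrical Wiener process. Throughout, $\frac12<\alpha<1$, which is the subcritical range. For the geophysical origin of the equation and its deterministic theory, see [CMT94, Re95]. We put

$$
p:=\frac{\alpha+1}{\alpha-1/2}\in(4,\infty),\qquad C_\psi:=\sup_{x\ne x'\in H^1}\frac{|\psi(x)-\psi(x')|}{\|x-x'\|_{H^{-1/2}}}\quad\text{for }\psi:H^1\to\mathbb R .
$$

The long time behavior of (1.1) was studied by Röckner, Zhu and Zhu. Their main theorem [RZZ15, Theorem 5.13] assumes that $G$ is regular enough and that its range contains the first $N$ Fourier modes, where $N$ exceeds an explicit threshold (recalled in Remark 4.5). It asserts that the transition semigroup $P_t$ on $H^1$ has exactly one invariant probability measure $\nu$, and that

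$$
\Big|\int P_t\psi\,d\mu_0-\int\psi\,d\nu\Big|\le C\,C_\psi\Big(1+\int\|x\|_{L^{2m(p-1)}}^{2m(p-1)}\mu_0(dx)\Big)(1+t)^{-q}\tag{1.2}
$$

for $m>35$ and $1<q<\frac{m-19}{16}$.

*Main result.* We prove this theorem in a stronger form (Theorem 4.4). The bound holds for every $q>0$, it involves only the moment $\int\|x\|_{L^p}^p\,d\mu_0$, and the conditions on $G$ and $N$ are weaker. The law of large numbers of [RZZ15, Theorem 5.14] is a corollary. No result of [RZZ15] is used in the proofs. Its theorems on multiplicative noise and on exponential convergence for nondegenerate noise are not treated here.

*Earlier approaches.* The proof in [RZZ15] follows Odasso [O08]. A feedback on the low modes drives an auxiliary process towards the solution in $H^{-1/2}$. Maximal couplings on successive time intervals are then glued together, and a renewal argument bounds the moments of the final coupling time.

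Glatt-Holtz, Mattingly and Richards [GMR17] showed that a stopped feedback and Girsanov's theorem give short proofs of uniqueness, but without a rate. Butkovsky, Kulik and Scheutzow [BKS20] obtain rates when the feedback contracts a premetric in the mean. For (1.1), the natural way to check their condition needs exponential moments of $\int\|\theta\|_{L^p}^p\,dt$, which are not available. Recent proofs of polynomial mixing for other equations again use maximal couplings and renewal times [Ga24, NZ24], or a renewal coupling with a logarithmic transportation cost [LLS26].

*The present approach.* Let $a(t)$ be the largest dual-Lipschitz distance at time $t$ between two solutions whose initial laws satisfy a fixed moment bound. We show that

$$
a(s+t)\le(1-\eta_0)\,a(t)+Cs^{-n}\qquad(s\ge s_0,\ t\ge0),\tag{1.3}
$$

where $n$ is as large as we wish. Indeed, a Girsanov density exhibits two nearly equal pieces of the two laws at time $s$, with mass at least $\eta_0$. What remains after these pieces are removed satisfies the same moment bound. The error term is tolerated rather than absorbed into a contraction: iterating (1.3) about $\sqrt t$ times with $s\approx\sqrt t$ gives the rate. No coupling with exact marginals is constructed, and there is no coupling time to estimate.

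Several ingredients are borrowed. The feedback and the $H^{-1/2}$ estimate come from [RZZ15], and rest on asymptotic coupling [H02, O08] and a cancellation from [Re95]. Stopped controls are used as in [GMR17, BKS20], and the density is used as in coupling by change of measure [ATW06]. Removing common mass and renormalizing is Doeblin's idea. It is used for equicontinuous semigroups in [KPS10], and with an invariant class of measures in [Ch06]. Our contribution is to combine these into the single inequality (1.3).

Section 2 fixes the notation and proves two inequalities. Section 3 constructs the solutions and derives their moment bounds. Section 4 contains the proof of (1.3), the main theorem and the law of large numbers. The Appendix bounds a Sobolev constant, which is needed only for the comparison in Remark 4.5.

## 2. Notations and preliminaries

Let $H$ be the space of mean-zero functions in $L^2(\mathbb T^2)$, with norm $|\cdot|$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and the dualities that extend it. Set $\Lambda=(-\Delta)^{1/2}$, and let $H^s$ be the mean-zero Sobolev space with norm $\|f\|_{H^s}=|\Lambda^sf|$.

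The operator $A=\kappa\Lambda^{2\alpha}$ has an orthonormal eigenbasis $(e_j)$ in $H$, with eigenvalues $\kappa=\lambda_1\le\lambda_2\le\cdots$. The projection onto the span of $e_1,\dots,e_N$ is denoted by $\Pi_N$. We write $u_\theta=R^\perp\theta$, $B(\theta)=u_\theta\cdot\nabla\theta$ and $\mu(f)=\int f\,d\mu$. Note that $\operatorname{div}u_\theta=0$.

Recall that $H^1\subset L^r$ for all $r<\infty$. Let $C_R$ and $S$ be the best constants in the Calderón–Zygmund and Sobolev inequalities

$$
\|u_\theta\|_{L^p}\le C_R\|\theta\|_{L^p},\qquad \|f\|_{L^{p_1}}^2\le S\|f\|_{H^{1/p}}^2,\qquad \frac1p+\frac2{p_1}=1,
$$

and put $c_0:=(C_RS)^p\kappa^{1-p}$.

Since $2/p<2\alpha-1$, we can fix $\beta\in(2/p,\,2\alpha-1)$. Estimating each Fourier coefficient gives

$$
\|e^{-tA}f\|_{H^1}\le k(t)\|f\|_{H^{-\beta}},\qquad k(t):=Ct^{-(1+\beta)/(2\alpha)}e^{-\kappa t/2}\in L^1(0,\infty).\tag{2.1}
$$

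**Lemma 2.1.** *The map $B:H^1\to H^{-\beta}$ is Lipschitz on bounded sets. There is $\ell>1$ such that, for every $\varepsilon>0$,*

$$
\|B(\theta)\|_{H^{-\beta}}\le\varepsilon\|\theta\|_{H^1}+C_\varepsilon\|\theta\|_{L^p}^\ell .
$$

*Proof.* Let $1/r=1/p+1/2$. Mean-zero functions in $L^r$ belong to $H^{-2/p}$, by the dual Sobolev embedding. Hölder's inequality therefore gives

$$
\|u_\theta\cdot\nabla f\|_{H^{-2/p}}\le C\|\theta\|_{L^p}\|f\|_{H^1},
$$

which proves the first claim. Since $p>4$, we also have $\|B(\theta)\|_{H^{-1}}\le|u_\theta\theta|\le C\|\theta\|_{L^p}^2$. As $2/p<\beta<1$, interpolation gives $\|B(\theta)\|_{H^{-\beta}}\le C\|\theta\|_{L^p}^{1+\vartheta}\|\theta\|_{H^1}^{1-\vartheta}$ for some $\vartheta\in(0,1)$. Young's inequality completes the proof. $\square$

Let $J(r)=|r|^{p-2}r$. We have $\nabla J(\theta)=(p-1)|\theta|^{p-2}\nabla\theta$. Hence $\theta\mapsto J(\theta)$ is continuous, and bounded on bounded sets, from $H^1$ to $W^{1,r}$ for each $r<2$. By Sobolev embedding, the same holds from $H^1$ to $H^\alpha$ once the mean is subtracted. In particular, $J(\theta)$ can be paired with elements of $H^{-\alpha}$.

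The next lemma is an $L^p$ Poincaré inequality. We follow the Stroock–Varopoulos argument of [HMO17], where a better constant is obtained; see also [CGV14].

**Lemma 2.2.** *For $\theta\in H^1$,*

$$
p\,\langle A\theta,J(\theta)\rangle\ge\frac{2\kappa(p-1)}{p}\|\theta\|_{L^p}^p .
$$

*Proof.* Extend $e^{-tA}$ to $L^2(\mathbb T^2)$ by letting it fix the constants. It is then convolution with an even probability density $\pi_t$, the periodized $2\alpha$-stable density. Thus

$$
\langle(I-e^{-tA})f_1,f_2\rangle=\frac12\iint\big(f_1(\xi)-f_1(\xi')\big)\big(f_2(\xi)-f_2(\xi')\big)\pi_t(\xi-\xi')\,d\xi\,d\xi'.
$$

Put $\phi(r)=|r|^{p/2}\operatorname{sgn}r$. The Cauchy–Schwarz inequality, applied to $\int_{r'}^r\phi'$, gives

$$
(r-r')\big(J(r)-J(r')\big)\ge\frac{4(p-1)}{p^2}\big(\phi(r)-\phi(r')\big)^2 .
$$

Choose $r_0\in\mathbb R$ so that $\phi(r_0)$ is the average of $\phi(\theta)$. Then

$$
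\langle(I-e^{-tA})\theta,J(\theta)\rangle\ge\frac{4(p-1)}{p^2}\langle(I-e^{-tA})\phi(\theta),\phi(\theta)\rangle\ge\frac{4(p-1)}{p^2}(1-e^{-\kappa t})\,|\phi(\theta)-\phi(r_0)|^2 .
$$

After dividing by $t$ and letting $t\to0$, it remains to show that $\|\theta\|_{L^p}^p\le2|\phi(\theta)-\phi(r_0)|^2$. Since $\theta$ has zero mean, this follows by integration from

$$
|r|^p\le2\big(\phi(r)-\phi(r_0)\big)^2+2J(r_0)\,r,\qquad r\in\mathbb R .
$$

The last inequality is clear for $r_0=0$, and by homogeneity we may otherwise take $r_0=1$. For $r\ge1$ it follows from $\phi(r)^2\le2(\phi(r)-1)^2+2$. For $0\le r\le1$ it follows from $r^p\le r$. For $r<0$ it follows from $|r|\le1+|r|^{p/2}$. $\square$

## 3. Existence and uniqueness of solutions

Let $W$ be a cylindrical Wiener process in $H$ on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, where the filtration satisfies the usual conditions. We assume the following from now on.

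**Hypothesis H.1.** *$G$ is a Hilbert–Schmidt operator from $H$ to $H^1$.*

We can then define the finite constants

$$
\Gamma:=\Big(\sum_j\|Ge_j\|_{L^p}^2\Big)^{1/2},\qquad b:=\Big(\frac{p\,\Gamma}{2\sqrt\kappa}\Big)^p,\qquad\gamma:=\frac{4\kappa(p-1)}{p^2}.
$$

The stochastic convolution $z_t=\int_0^te^{-(t-r)A}G\,dW_r$ has continuous paths in $H^1$, because $e^{-tA}$ is a contraction semigroup there [DZ92, Theorem 6.10]. Itô's isometry gives $\sup_t\mathbb E\|z_t\|_{H^1}^2<\infty$.

We treat (1.1) together with its version with feedback,

$$
dY+\big(AY+B(Y)\big)dt=K\,\Pi_N(X-Y)\,dt+G\,dW.\tag{3.1}
$$

Here $K\ge0$, and $X$ is a given continuous adapted process in $H^1$. Equation (1.1) is the case $K=0$. A *solution* is a continuous adapted process in $H^1$ that satisfies (3.1) in $H^{-\alpha}$. Testing against each $e_j$ shows that this is equivalent to

$$
Y_t=e^{-tA}Y_0+z_t+\int_0^te^{-(t-r)A}\big(K\Pi_N(X_r-Y_r)-B(Y_r)\big)dr.\tag{3.2}
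$$

**Theorem 3.1.** *For every $\mathcal F_0$-measurable $Y_0$ with values in $H^1$, equation (3.1) has a pathwise unique solution on $[0,\infty)$.*

*Proof.* *Step 1: local solutions.* Cut off $B$ outside a ball of $H^1$. By (2.1) and Lemma 2.1, the contraction principle then solves (3.2) path by path, and the solution is adapted and measurable in the data. Letting the ball grow gives a unique maximal solution on an interval $[0,T_*)$. It is unbounded in $H^1$ if $T_*<\infty$.

Choose $\varepsilon$ with $\varepsilon\int_0^\infty k=\frac12$. For $t<T_*$,

$$
\|Y_t\|_{H^1}\le\|Y_0\|_{H^1}+\|z_t\|_{H^1}+\int_0^tk(t-r)\Big(\varepsilon\|Y_r\|_{H^1}+C\|Y_r\|_{L^p}^\ell+CK\|X_r-Y_r\|_{L^p}\Big)dr.\tag{3.3}
$$

Take the supremum over a compact time interval and absorb the $\varepsilon$ term. This shows that $Y$ is bounded in $H^1$ on $[0,T\wedge T_*)$ whenever it is bounded there in $L^p$.

*Step 2: the $L^p$ norm.* Let $y_t=\|Y_t\|_{L^p}^p$. Apply the finite-dimensional Itô formula to $\|\Pi_jY\|_{L^p}^p$ and let $j\to\infty$. The limit is justified on compact subintervals of $[0,T_*)$, since the drift of $Y$ is continuous in $H^{-\alpha}$, $J(\Pi_jY)\to J(Y)$ boundedly in $H^\alpha$, and $\Pi_jG\to G$ in $L_2(H,H^1)$. As $p\langle B(Y),J(Y)\rangle=\int u_Y\cdot\nabla|Y|^p=0$, we obtain

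$$
dy=\Big(-p\langle AY,J(Y)\rangle+\frac{p(p-1)}2\sum_j\int|Y|^{p-2}|Ge_j|^2\,d\xi+pK\langle\Pi_N(X-Y),J(Y)\rangle\Big)dt+dM,
$$

where $dM=p\langle J(Y),G\,dW\rangle$. By Lemma 2.2 and the inequalities of Hölder and Young, the first two terms of the drift sum to at most

$$
\frac{2\kappa(p-1)}p\big(b^{2/p}y^{1-2/p}-y\big)\le\gamma(b-y).
$$

Consequently,

$$
dy\le\big(\gamma(b-y)+CK(y+\|X\|_{L^p}^p)\big)dt+dM,\qquad d\langle M\rangle\le p^2\Gamma^2y^{2-2/p}\,dt.\tag{3.4}
$$

*Step 3: no explosion.* By (3.4), for a suitable $C$,

$$
0\le e^{-Ct}y_t\le y_0+C\int_0^t(1+\|X_r\|_{L^p}^p)\,dr+\int_0^te^{-Cr}dM_r .
$$

The last term is therefore almost surely bounded below on $[0,T\wedge T_*)$. Being a time-changed Brownian motion, it is then also bounded above. Thus $y$ is bounded on $[0,T\wedge T_*)$ for every $T$, and Step 1 gives $T_*=\infty$. $\square$

Let $\theta(t,x)$ be the solution of (1.1) starting from $x\in H^1$. It is a measurable function of $x$ and of the noise up to time $t$. By uniqueness, solutions of (1.1) are $(\mathcal F_t)$-Markov processes, and their semigroup $P_tf(x)=\mathbb Ef(\theta(t,x))$ does not depend on the stochastic basis. The solutions in [RZZ15, Section 5] are continuous in $H^1$, so this is the semigroup considered there.

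**Proposition 3.2.** *For every integer $m\ge1$ there is $C_m$ such that*

$$
\mathbb E\|\theta(t,x)\|_{L^p}^{mp}\le e^{-\gamma t}\|x\|_{L^p}^{mp}+C_m,\qquad t\ge0,\ x\in H^1.\tag{3.5}
$$

*Moreover,*

$$
\sup_{T>0}\frac1T\int_0^T\mathbb E\|\theta(t,0)\|_{H^1}\,dt<\infty.\tag{3.6}
$$

*Proof.* Use (3.4) with $K=0$. The drift of $y$ is at most $\gamma b-\gamma y$. For $m\ge2$, the drift of $y^m$ is at most

$$
m\gamma y^{m-1}(b-y)+Cy^{m-2/p}\le C'-\gamma y^m .
$$

Multiplying by $e^{\gamma t}$, localizing and using Fatou's lemma gives (3.5).

Next, integrate (3.3) over $[0,T]$ with $K=0$ and $Y_0=0$, and absorb the $\varepsilon$ term:

$$
\int_0^T\|\theta(t,0)\|_{H^1}dt\le2\int_0^T\|z_t\|_{H^1}dt+C\int_0^T\|\theta(t,0)\|_{L^p}^\ell\,dt .
$$

Taking expectations and using (3.5) gives (3.6). $\square$

## 4. Ergodicity

In this section we also assume that the noise acts on enough modes.

**Hypothesis H.2.** *There are an integer $N\ge0$ and $g\in L(H)$ such that $Gg=\Pi_N$ and*

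$$
\delta:=\frac{\lambda_{N+1}-c_0b}{2p}>0 .
$$

### 4.1. Estimates for the feedback

**Lemma 4.1.** *Let $X$ solve (1.1), and let $Y$ solve (3.1) with $0\le K\le\lambda_{N+1}$. Then $\rho=X-Y$ satisfies*

$$
\|\rho_t\|_{H^{-1/2}}\le\|\rho_0\|_{H^{-1/2}}\exp\Big(\frac1p\int_0^t\big(c_0\|X_r\|_{L^p}^p-K\big)dr\Big).
$$

*Proof.* The noise cancels, so $\rho$ is continuous in $H^1$ and continuously differentiable in $H^{-\alpha}$, with

$$
\partial_t\rho+A\rho+K\Pi_N\rho+u_X\cdot\nabla\rho+u_\rho\cdot\nabla Y=0 .
$$

Pair this equation with $\Lambda^{-1}\rho$. The last term vanishes after an integration by parts, because $u_\rho$ is pointwise orthogonal to $\nabla\Lambda^{-1}\rho$. The linear terms contribute

$$
I:=\kappa\|\rho\|_{H^{\alpha-1/2}}^2+K\|\Pi_N\rho\|_{H^{-1/2}}^2\ge K\|\rho\|_{H^{-1/2}}^2 .
$$

The definition of $p$ says that $\frac1p=\frac1p(-\frac12)+(1-\frac1p)(\alpha-\frac12)$. Integration by parts and the inequalities of Hölder and Sobolev, followed by interpolation and Young's inequality, give

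$$
\begin{aligned}
|\langle u_X\cdot\nabla\rho,\Lambda^{-1}\rho\rangle|
&\le\|u_X\|_{L^p}\|\rho\|_{L^{p_1}}\|\nabla\Lambda^{-1}\rho\|_{L^{p_1}}\le C_RS\,\|X\|_{L^p}\|\rho\|_{H^{1/p}}^2\\
&\le\big(c_0\|X\|_{L^p}^p\|\rho\|_{H^{-1/2}}^2\big)^{1/p}I^{1-1/p}\\
&\le\tfrac1p\,c_0\|X\|_{L^p}^p\|\rho\|_{H^{-1/2}}^2+\big(1-\tfrac1p\big)I .
\end{aligned}
$$

Hence $\frac12\frac d{dt}\|\rho\|_{H^{-1/2}}^2\le\frac1p\big(c_0\|X\|_{L^p}^p-K\big)\|\rho\|_{H^{-1/2}}^2$, and Gronwall's lemma applies. $\square$

Fix an integer $n\ge1$, on which constants may depend from now on. Let $V(x)=\|x\|_{L^p}^{2np}$. By (3.5), there is $R_0\ge1$ such that $P_tV\le e^{-\gamma t}V+R_0$. Define

$$
\mathcal M:=\{\text{probability measures }\mu\text{ on }H^1\text{ with }\mu(V)\le4R_0\}.
$$

For $\mu\in\mathcal M$ we have

$$
\mu P_t(V)\le5R_0\ \text{ for all }t,\qquad\mu P_t(V)\le2R_0\ \text{ if }e^{-\gamma t}\le\tfrac14.\tag{4.1}
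$$

Given $\mu,\mu'\in\mathcal M$, take $\mathcal F_0$-measurable $X_0,Y_0$ with these laws, enlarging the space if necessary. Let $X$ solve (1.1), let $Y$ solve (3.1) with $K=\lambda_{N+1}$, and put $\rho=X-Y$. For $L>0$, set

$$
\tau_L:=\inf\{t\ge0:\ \|\rho_t\|_{H^{-1/2}}\ge e^{L-\delta t}\}.
$$

**Proposition 4.2.** *We have $\mathbb P(\tau_L<\infty)\le CL^{-n}$, uniformly in $\mu,\mu'\in\mathcal M$.*

*Proof.* Let $y=\|X\|_{L^p}^p$. Applied to $X$, inequality (3.4) gives $\gamma\int_0^ty_r\,dr\le y_0+\gamma bt+M_t$. Put $c_1=c_0/(p\gamma)$. By Lemma 4.1 and the inequality $r\le e^r$,

$$
e^{\delta t}\|\rho_t\|_{H^{-1/2}}\le\exp\big(\|\rho_0\|_{H^{-1/2}}+c_1y_0+c_1M_t-\delta t\big).
$$

The $n$th moment of $\|\rho_0\|_{H^{-1/2}}+c_1y_0$ is bounded uniformly in $\mu,\mu'\in\mathcal M$. So this variable is at least $L/2$ with probability at most $CL^{-n}$.

It remains to consider the event that $c_1M_t-\delta t\ge L/2$ for some $t$. The Burkholder–Davis–Gundy inequality, (3.4) and (4.1) give

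$$
\mathbb E\sup_{t\le T}|M_t|^{2n}\le CT^{n-1}\int_0^T\mathbb E\big(1+V(X_t)\big)dt\le CT^n .
$$

On the event in question, choose $j\ge0$ with $2^j-1\le2\delta t/L<2^{j+1}-1$. Then $t\le2^jL/\delta$ and $c_1M_t\ge2^{j-1}L$. By Chebyshev's inequality, the event has probability at most

$$
C\sum_{j\ge0}(2^jL)^{n}(2^jL)^{-2n}\le CL^{-n}.\qquad\square
$$

### 4.2. The recursive inequality

Let $\mathcal L$ be the set of $\psi:H^1\to[-1,1]$ with $C_\psi\le1$, and define

$$
a(t):=\sup\big\{|\mu P_t(\psi)-\mu'P_t(\psi)|:\ \mu,\mu'\in\mathcal M,\ \psi\in\mathcal L\big\}\le2 .
$$

We use Girsanov's theorem in the following form (see [DZ92, Theorem 10.14]). Let $h$ be progressively measurable in $H$, with $\int_0^\infty|h_r|^2dr\le\Theta$ for a constant $\Theta$. Then

$$
D_t=\exp\Big(-\int_0^t\langle h_r,dW_r\rangle-\frac12\int_0^t|h_r|^2dr\Big)
$$

is a uniformly integrable martingale, and $W+\int_0^\cdot h_r\,dr$ is a cylindrical $(\mathcal F_t)$-Wiener process under $\mathbb Q=D_\infty\mathbb P$. Moreover,

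$$
\mathbb ED_t^2\le e^\Theta,\qquad\mathbb ED_t^{-1}\le e^\Theta,\tag{4.2}
$$

because $D_t^2$ and $D_t^{-1}$ are each the product of an exponential martingale and $\exp\int_0^t|h_r|^2dr$.

**Proposition 4.3.** *There are $\eta_0\in(0,1)$, $s_0$ and $C$ such that (1.3) holds. Consequently,*

$$
a(t)\le C(1+t)^{-n/2}.\tag{4.3}
$$

*Proof.* By Proposition 4.2, we can choose $L_0$ so that $\mathbb P(\tau_{L_0}<\infty)\le\frac12$ for all $\mu,\mu'\in\mathcal M$. Choose $s_0\ge1$ with $\delta s_0/2\ge L_0$ and $e^{-\gamma s_0}\le\frac14$. Fix $s\ge s_0$, $t\ge0$, $\mu,\mu'\in\mathcal M$ and $\psi\in\mathcal L$. No constant below depends on these choices. Put

$$
T=s+t,\qquad f=P_t\psi,\qquad\tau=\tau_{\delta s/2},\qquad\tau'=\tau_{L_0}\le\tau .
$$

*Step 1: change of measure.* Let $h_r=\lambda_{N+1}\,g\,\Pi_N\rho_r\,1_{\{r<\tau\}}$. Then $|h_r|\le Ce^{\delta s/2-\delta r}$ for all $r$, and $|h_r|\le Ce^{L_0-\delta r}$ for $r<\tau'$. Hence, for a constant $\Theta_0$,

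$$
\int_0^\infty|h_r|^2dr\le Ce^{\delta s},\qquad\int_s^\infty|h_r|^2dr\le Ce^{-\delta s},\qquad\int_0^{\tau'}|h_r|^2dr\le\Theta_0.\tag{4.4}
$$

Define $D$ and $\mathbb Q$ as above. Let $Z$ be the solution of (1.1) under $\mathbb Q$, driven by $W+\int_0^\cdot h_r\,dr$ and starting from $Y_0$. The measures $\mathbb P$ and $\mathbb Q$ are equivalent and agree on $\mathcal F_0$. So, under $\mathbb Q$, the process $Z$ is Markov with semigroup $P_t$ and initial law $\mu'$. For $r<\tau$ we have $Gh_r=\lambda_{N+1}\Pi_N(X_r-Y_r)$. Thus $Z=Y$ on $[0,\tau)$, by pathwise uniqueness.

*Step 2: $f(X_s)$ and $f(Z_s)$ are close.* The Markov property under $\mathbb P$ and under $\mathbb Q$ gives

$$
f(X_s)=\mathbb E[\psi(X_T)\mid\mathcal F_s],\qquad f(Z_s)=\mathbb E\Big[\frac{D_T}{D_s}\psi(Z_T)\Bigm|\mathcal F_s\Big].
$$

On $\{\tau=\infty\}$ we have $|\psi(X_T)-\psi(Z_T)|\le\|\rho_T\|_{H^{-1/2}}\le e^{-\delta s/2}$. The ratio $D_T/D_s$ has mean one. By (4.4) and (4.2), applied to $h1_{[s,\infty)}$, its variance is at most $Ce^{-\delta s}$. Together with Proposition 4.2, this yields

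$$
\mathbb E|f(X_s)-f(Z_s)|\le2\,\mathbb P(\tau<\infty)+e^{-\delta s/2}+\mathbb E\Big|\frac{D_T}{D_s}-1\Big|\le Cs^{-n}.\tag{4.5}
$$

*Step 3: the common mass.* Put

$$
w:=\tfrac12\min(1,D_s),\qquad\eta:=\mathbb Ew\le\tfrac12 .
$$

By (4.4) and (4.2), applied to $h1_{[0,\tau')}$, we have $\mathbb ED_{s\wedge\tau'}^{-1}\le e^{\Theta_0}$. Markov's inequality then gives $\mathbb P(D_{s\wedge\tau'}<e^{-\Theta_0}/4)\le\frac14$. Since $\tau'=\infty$ with probability at least $\frac12$, it follows that $\mathbb P(D_s\ge e^{-\Theta_0}/4)\ge\frac14$. Hence

$$
\eta\ge\eta_0:=e^{-\Theta_0}/32 .
$$

*Step 4: the remainder.* The weights $1-w$ and $D_s-w$ are nonnegative, and both have mean $1-\eta\ge\frac12$. So the formulas

$$
\mu_1(\varphi):=\frac{\mathbb E[(1-w)\varphi(X_s)]}{1-\eta},\qquad\mu_1'(\varphi):=\frac{\mathbb E[(D_s-w)\varphi(Z_s)]}{1-\eta}
$$

define probability measures with $\mu_1\le2\mu P_s$ and $\mu_1'\le2\mu'P_s$. By (4.1), both belong to $\mathcal M$. Finally,

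$$
\begin{aligned}
\mu P_T(\psi)-\mu'P_T(\psi)&=\mathbb Ef(X_s)-\mathbb E[D_sf(Z_s)]\\
&=(1-\eta)\big(\mu_1P_t(\psi)-\mu_1'P_t(\psi)\big)+\mathbb E\big[w\,(f(X_s)-f(Z_s))\big].
\end{aligned}
$$

In absolute value, the first term is at most $(1-\eta_0)a(t)$, and the second is at most $Cs^{-n}$ by (4.5). This proves (1.3).

*Step 5: iteration.* Applying (1.3) $j$ times gives

$$
a(js)\le2(1-\eta_0)^j+C\eta_0^{-1}s^{-n}.
$$

For $t\ge4s_0^2$, take $j=\lceil\sqrt t\,\rceil$ and $s=t/j\ge\sqrt t/2\ge s_0$ to obtain (4.3). For smaller $t$, use $a\le2$. $\square$

### 4.3. The invariant measure and the rate of convergence

**Theorem 4.4.** *Let $\frac12<\alpha<1$, and assume Hypotheses H.1 and H.2. Then $P_t$ has exactly one invariant probability measure $\nu$ on $H^1$, and $\int\|x\|_{L^p}^r\,d\nu<\infty$ for all $r>0$. For every $q>0$ there is $C$ such that*

$$
\Big|\int P_t\psi\,d\mu_0-\int\psi\,d\nu\Big|\le C\,C_\psi\Big(1+\int\|x\|_{L^p}^p\,\mu_0(dx)\Big)(1+t)^{-q}\tag{4.6}
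$$

*for all $t\ge0$, all $\psi$ with $C_\psi<\infty$, and all probability measures $\mu_0$ on $H^1$ with $\int\|x\|_{L^p}^p\,d\mu_0<\infty$.*

*Proof.* *Step 1: existence.* Let $\mathbb X$ be the set $H^1$ equipped with the $H^{-1/2}$ metric. Closed balls of $H^1$ are compact in $\mathbb X$. In particular, $\mathbb X$ and $H^1$ have the same Borel sets. By Lemma 4.1 with $K=0$, if $x_j\to x$ in $\mathbb X$, then $\theta(t,x_j)\to\theta(t,x)$ in $\mathbb X$ almost surely. Thus $P_t$ preserves $C_b(\mathbb X)$.

We now use the Krylov–Bogoliubov argument on $\mathbb X$. By (3.6), the measures $\nu_T=\frac1T\int_0^TP_r(0,\cdot)\,dr$ are tight on $\mathbb X$. By Prokhorov's theorem, they converge weakly to a probability measure $\nu$ along some sequence $T\to\infty$. For $\varphi\in C_b(\mathbb X)$ we have $|\nu_T(P_t\varphi)-\nu_T(\varphi)|\le2t\|\varphi\|_\infty/T$, so $\nu$ is invariant.

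The norm $\|\cdot\|_{L^p}$ is lower semicontinuous on $\mathbb X$, being a supremum of pairings with smooth functions. Hence $\nu(V)\le R_0$. In particular, $\nu\in\mathcal M$ for every choice of $n$, and all $L^p$ moments of $\nu$ are finite.

*Step 2: bounded test functions and uniqueness.* Let $\psi\in\mathcal L$ and $x\in H^1$. If $V(x)\le e^{\gamma t/2}$, then $P_{t/2}(x,\cdot)\in\mathcal M$, and so $|P_t\psi(x)-\nu(\psi)|\le a(t/2)$. Otherwise,

$$
|P_t\psi(x)-\nu(\psi)|\le2\le2\|x\|_{L^p}\,e^{-\gamma t/(4np)} .
$$

By (4.3), in both cases

$$
|P_t\psi(x)-\nu(\psi)|\le C(1+\|x\|_{L^p})(1+t)^{-n/2}.\tag{4.7}
$$

If $\nu'$ is any invariant probability measure on $H^1$, dominated convergence gives $\nu'(\psi)=\nu'(P_t\psi)\to\nu(\psi)$. Bounded Lipschitz functions determine Borel probability measures on $\mathbb X$, so $\nu'=\nu$.

*Step 3: general test functions.* We may assume that $C_\psi=1$ and $\psi(0)=0$, so that $|\psi(x)|\le C\|x\|_{L^p}$. For $L\ge1$, let $\psi_L=(\psi\wedge L)\vee(-L)$. Then $\psi_L/L\in\mathcal L$ and

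$$
|\psi-\psi_L|(x)\le|\psi(x)|^p/L\le C\|x\|_{L^p}^p/L .
$$

By (4.7), (3.5) with $m=1$, and the moment bound for $\nu$,

$$
|P_t\psi(x)-\nu(\psi)|\le C(1+\|x\|_{L^p}^p)\big(L(1+t)^{-n/2}+L^{-1}\big).
$$

Take $n\ge4q$ and $L=(1+t)^{n/4}$, and integrate with respect to $\mu_0$. $\square$

**Remark 4.5.** Theorem 4.4 contains [RZZ15, Theorem 5.13].

(i) It is assumed there that $\mathcal E_0:=\|G\|_{L_2(H,H^{2-\alpha+\sigma})}^2<\infty$ for some $\sigma>0$. This implies Hypothesis H.1, since $2-\alpha+\sigma>1$.

(ii) It is also assumed there that $Gg=\Pi_N$ and

$$
\lambda_{N+1}>2^{p/2}C_R^p\,C_S^{2p}\,\kappa^{1-p}\,[p(p-1)]^{p/2}\lambda_1^{-p/2}\mathcal E_0^{p/2}.\tag{4.8}
$$

Here $C_S$ is a common constant for the Sobolev inequalities used in that paper, so that $S\le C_S$ and $\Gamma\le C_S\mathcal E_0^{1/2}$. We have $\lambda_1=\kappa$, and $2p(p-1)\ge6\cdot p^2/4$ because $p>4$. Hence the right-hand side of (4.8) is at least $6^{p/2}c_0b\ge36\,c_0b$, and Hypothesis H.2 holds.

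(iii) Condition (4.8) is the one in [RZZ15, Theorems 5.9 and 5.14]. Theorem 5.13 is printed with $C_S^{p+1}$ in place of $C_S^{2p}$. That version is covered as well. Lemma A.1 below gives $S^p=S\cdot S^{p-1}\le8C_S$, so the printed threshold is at least $\frac{36}8c_0b$.

(iv) Since $2m(p-1)\ge p$, we have $\|x\|_{L^p}^p\le C\big(1+\|x\|_{L^{2m(p-1)}}^{2m(p-1)}\big)$. Thus (4.6) implies (1.2).

### 4.4. Law of large numbers

**Corollary 4.6.** *Under the assumptions of Theorem 4.4, let $\theta$ solve (1.1) with any initial law on $H^1$. If $C_\psi<\infty$, then*

$$
\frac1T\int_0^T\psi(\theta_t)\,dt\longrightarrow\nu(\psi)\quad\text{in probability as }T\to\infty .
$$

*Proof.* By conditioning on $\theta_0$ and dominated convergence, it suffices to treat $\theta_0=x$. Let $\varphi=\psi-\nu(\psi)$. The Markov property, (4.6) with $q=2$, and (3.5) give

$$
|\mathbb E[\varphi(\theta_r)\varphi(\theta_{r+t})]|=|\mathbb E[\varphi(\theta_r)\,P_t\varphi(\theta_r)]|\le C(x,\psi)(1+t)^{-2}
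$$

for all $r,t\ge0$. Hence $\mathbb E\big(\frac1T\int_0^T\varphi(\theta_t)\,dt\big)^2\le2C(x,\psi)/T$. $\square$

## Appendix

The following bound is used only in Remark 4.5(iii). Its proof is the frequency splitting argument of Chemin and Xu [CX97].

**Lemma A.1.** *We have $S^p\le8$.*

*Proof.* Let $f=(2\pi)^{-1}\sum_{k\ne0}f_ke^{ik\cdot\xi}$ be complex-valued, with $\sum|k||f_k|^2=1$. There are $8j$ lattice points with $|k|_\infty=j$, so $\sum_{0<|k|\le r^2}|k|^{-1}\le8r^2$. By the Cauchy–Schwarz inequality, the part of $f$ with frequencies $|k|\le r^2$ is bounded by $\sqrt8\,r/(2\pi)\le r/2$. Chebyshev's inequality for the remaining part gives

$$
\|f\|_{L^4}^4=4\int_0^\infty r^3\,\big|\{|f|>r\}\big|\,dr\le16\int_0^\infty r\sum_{|k|>r^2}|f_k|^2\,dr=8 .
$$

So the embedding $H^{1/2}\subset L^4$ has norm at most $8^{1/4}$, while $H\subset L^2$ has norm one. Complex interpolation with parameter $2/p$ shows that $H^{1/p}\subset L^{p_1}$ has norm at most $8^{1/(2p)}$. $\square$
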